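\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Homo}{H}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Short proofs of the localization formulas\\ for cohomology intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

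\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the residue formula and the stationary phase formula for cohomology
intersection numbers, in the full generality of Matsubara-Heo's theorems. The residue formula is
obtained by evaluating one explicit closed current on two representatives of a cohomology class.
The stationary phase formula is obtained by setting $t=0$ in the complex with differential
$t\,d+dF\wedge$ and integrating one explicit cocycle. Degenerate critical points need no separate
treatment. As an application, we derive the formula for the leading term of a stringy integral
directly from the residue formula.
\end{abstract}

\section{Introduction}
A hypergeometric integral has the form
\begin{equation}
\int_\Gamma f_1^{\alpha_1}\cdots f_m^{\alpha_m}\,\omega,
\end{equation}
where the $f_j$ are invertible functions on a smooth affine variety $U$ of dimension $n$ and
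$\omega$ is a regular $n$-form. Put $F=\sum_j\alpha_j\log f_j$. Relations among such integrals
come from the cohomology of $d+dF\wedge$. For general exponents, the cohomology intersection form
$\langle\bullet,\bullet\rangle_{ch}$ puts this cohomology in duality with that of $d-dF\wedge$, so
the coefficients of the relations can be read off from intersection numbers. Two formulas reduce
these numbers to local data. Both are due, in the generality below, to S.-J.~Matsubara-Heo
\cite{MH}. The purpose of this note is to simplify their proofs.

The first formula localizes at the critical points of $F$. Let $X$ be a smooth projective
compactification of $U$ whose boundary $D=\sum_iD_i$ has simple normal crossings. We write
$\langle\bullet,\bullet\rangle_{ch}^\tau$ for the intersection form attached to $\tau F$.

\begin{thm}[Theorem \ref{thm:SP}, stationary phase formula]
Suppose that $dF$ has a non-zero residue along each $D_i$. For regular $n$-forms $\omega_\pm$ on
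$U$, the function $(\tau/2\pi\ii)^n\langle\omega_-,\omega_+\rangle_{ch}^\tau$ is rational in $\tau$
and regular at $\tau=\infty$. Its value there is the Grothendieck residue pairing of $\omega_-$ and
$\omega_+$.
\end{thm}

This formula originates in the work of S.~Mizera \cite{M}, and it parallels K.~Saito's theory of
higher residue pairings \cite{Saito}. Mizera and Pokraka \cite{MP} give an expression for all orders
of the expansion, which is applied to Feynman integrals in \cite{BCP}. They identify it with the
intersection number by means of Saito's uniqueness theorem, taking the leading term as an input. The
proof in \cite[\S4]{MH} first reduces to integral exponents and non-degenerate critical points. It
then constructs Lefschetz thimbles by Morse theory, regularizes them on a real blow-up, and inserts
saddle point estimates into the twisted period relation.

We use no cycles other than the local ones which define the Grothendieck residue. Put $t=1/\tau$.
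Lowering the pole order of a form along $D_i$ requires division by $\Res_i(dF)-jt$ with $j\in\Z$,
which is a unit at $t=0$. We may therefore set $t=0$ before computing anything. The differential
then becomes $dF\wedge$, and a representative supported near the critical points can be written as a
product of $n$ one-forms. The degeneration $t\,d+dF\wedge$ itself is well known, and it is studied
for likelihood functions in \cite{MT}. The homotopy in Lemma \ref{lem:exact} is the one used for
Landau--Ginzburg models in \cite{LLS} and \cite{CL}. The use of a product of cut-off functions to
represent a residue comes from the theory of residue currents (\cite{CH}, \cite{Pas}).

The second formula localizes on $D$. It applies to any integrable logarithmic connection
$(E,\nabla)$ on $(X,D)$, and $U=X\setminus D$ need not be affine. Let $R_i$ be the residue of
$\nabla$ along $D_i$, and put $D_I=\bigcap_{i\in I}D_i$ and $R_I=\prod_{i\in I}R_i|_{D_I}$.

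\begin{thm}[Theorem \ref{thm:RF}, residue formula]
Suppose that each $R_i$ is invertible. For logarithmic $n$-forms $\omega_+$ and $\omega_-$ with
values in $E$ and $E^\vee$ respectively, one has
\begin{equation}
\langle\omega_-,\omega_+\rangle_{ch}
=(-2\pi\ii)^n\sum_{|I|=n}\ \sum_{z\in D_I}
\langle\Res_I\omega_-,\,R_I^{-1}\Res_I\omega_+\rangle_z .
\end{equation}
\end{thm}

The case of the projective line is due to Cho and Matsumoto \cite{CM}, and that of generic
hyperplane arrangements to Matsumoto \cite{Mat}. For arbitrary arrangements, see \cite[\S13]{Lam},
which builds on Matsumoto's computation, and \cite{BBM}, which determines the map from compactly
supported to ordinary twisted cohomology. The general proof in \cite[\S3]{MH} extends Matsumoto's
method. It solves a hierarchy of differential equations near the strata $D_I$, glues the solutions
into a compactly supported representative of $\omega_+$, and evaluates an iterated limit in which
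the cut-off functions shrink.

We do not construct this representative. Instead we write down the current
\begin{equation}
T(\eta)=\sum_{I}(-2\pi\ii)^{|I|}\int_{D_I}\Res_I\omega_-\wedge R_I^{-1}\Res_I\eta ,
\end{equation}
where the sum runs over the strata of all dimensions, including $D_\varnothing=X$. A two-line
computation shows that $T$ vanishes on coboundaries. On a representative of $[\omega_+]$ that
vanishes along $D$, only the term $I=\varnothing$ survives, and it is the intersection number. On
$\omega_+$ itself, only the terms with $|I|=n$ survive. The one analytic ingredient is Cauchy's
formula in the form of Lemma \ref{lem:Cauchy}. This is classical. It is also used in
\cite[\S3]{MH}, it underlies polar homology \cite{KR}, and similar formulas for logarithmic forms
appear in \cite{BD}.

The note is arranged as follows. In \S\ref{sec:results} we fix the definitions, state the two
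formulas, and apply them to stringy integrals. The residue formula is proved in \S\ref{sec:RF} and
the stationary phase formula in \S\ref{sec:SP}. These two sections are independent of each other,
and no result of \cite{MH} is used in them.

\section{Results}\label{sec:results}
\subsection{Residue formula}\label{sec:2.1}
Let $X$ be a smooth complex projective variety of dimension $n\geq1$, and let $D=\sum_{i=1}^ND_i$ be
a simple normal crossing divisor. Let $(E_+,\nabla_+)=(E,\nabla)$ be an integrable logarithmic
connection, and let $(E_-,\nabla_-)$ be its dual. We put
$\Omega^p_\pm=\Omega^p_X(\log D)\otimes E_\pm$. For a divisor $B=\sum_ib_iD_i$, we put
\begin{equation}
\A^{p,q}_\pm(B)=\Gamma\bigl(X^{an};\,\Omega^p_\pm(B)\otimes_{\OO}\mathcal{E}^{0,q}\bigr),
\qquad \A^k_\pm(B)=\bigoplus_{p+q=k}\A^{p,q}_\pm(B),
\end{equation}
where $\mathcal{E}^{0,q}$ is the sheaf of smooth $(0,q)$-forms. We omit $B$ when it is zero. By
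Dolbeault's lemma and GAGA, the complex $(\A^\bullet_\pm(B),\nabla_\pm+\dbar)$ computes the groups
$\Homo^k_\pm(B):=\mathbb{H}^k(X;(\Omega^\bullet_\pm(B),\nabla_\pm))$.

As in \cite{MH}, a complex manifold with coordinates $z_1,\dots,z_r$ is oriented by
$d\Re z_1\wedge\cdots\wedge d\Re z_r\wedge d\Im z_1\wedge\cdots\wedge d\Im z_r>0$. Thus
\begin{equation}\label{eqn:orient}
\int h\,dz_1\wedge\cdots\wedge dz_r\wedge d\bar z_1\wedge\cdots\wedge d\bar z_r
=(-2\ii)^r\int h\,d\mu,
\end{equation}
where $\mu$ is the Lebesgue measure.

In coordinates with $D=\{z_1\cdots z_s=0\}$, put $\delta_j=dz_j/z_j$ and
$\theta_j=z_j\partial/\partial z_j$ for $j\leq s$. Put $\delta_j=dz_j$ and
$\theta_j=\partial/\partial z_j$ for $j>s$. In a local frame of $E$ we have, with $t=1$,
\begin{equation}\label{eqn:local}
\nabla=\sum_{j=1}^n\delta_j\wedge(t\,\theta_j+A_j).
\end{equation}
Here the $A_j$ are holomorphic matrices, and $\theta_j$ acts on the coefficients of a form with
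respect to the $\delta_l$ and $d\bar z_l$. If $D_i=\{z_j=0\}$, the residue $R_i$ is $A_j|_{D_i}$.
By integrability, $R_i$ and $R_{i'}$ commute on $D_i\cap D_{i'}$. The residues of $\nabla_-$ are
$-{}^tR_i$.

The next lemma is standard (\cite[2.9, 2.10]{EV}). We include the proof because we need it with a
parameter.

\begin{lem}\label{lem:poles}
Let $S$ be a commutative $\C$-algebra and let $t\in S$. Let $\nabla$ be an $S$-linear differential
on $\Omega^\bullet_+(*D)\otimes_\C S$ of the local form \eqref{eqn:local}, with residues $R_i$. If
$R_i-b_it$ is invertible, then the inclusion
$\A^\bullet_+(B-D_i)\otimes S\subset\A^\bullet_+(B)\otimes S$ is a quasi-isomorphism for
$\nabla+\dbar$.
\end{lem}

\begin{proof}
Since $X$ is compact, these complexes compute the hypercohomology of
$\Omega_+^\bullet(B-D_i)\otimes S$ and $\Omega_+^\bullet(B)\otimes S$. It is enough to show that the
quotient of the two complexes of sheaves is exact. Let $D_i=\{z_1=0\}$ locally, and let $\iota$ be
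the contraction with $\theta_1$. By \eqref{eqn:local}, $\nabla\iota+\iota\nabla=t\theta_1+A_1$. On
the quotient, $\theta_1$ acts as $-b_i$ and $A_1$ acts as $R_i$. So the quotient has an automorphism
$R_i-b_it$ which is homotopic to zero, and it is therefore exact.
\end{proof}

Suppose that every $R_i$ is invertible. This holds under each of the conditions $(!)_+$ and $(!)_-$
of \cite{MH}, which exclude eigenvalues in $\Z_{\leq0}$ and in $\Z_{\geq0}$ respectively. By Lemma
\ref{lem:poles}, any cocycle $\omega_\pm\in\A^n_\pm$ is cohomologous to a cocycle
$\phi_\pm\in\A^n_\pm(-D)$, whose class in $\Homo^n_\pm(-D)$ is unique. The cohomology intersection
number is
\begin{equation}\label{eqn:def}
\langle\omega_-,\omega_+\rangle_{ch}:=\int_X\omega_-\wedge\phi_+=\int_X\phi_-\wedge\omega_+ ,
\end{equation}
where the coefficients are contracted by the duality between $E_-$ and $E_+$. A logarithmic form
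multiplied by an equation of $D$ has no poles. Hence Stokes' theorem shows that both integrals
equal $\int_X\phi_-\wedge\phi_+$ and depend only on the cohomology classes.

Let $I=(i_1,\dots,i_p)$ be a tuple of distinct indices. We put $D_I=\bigcap_{i\in I}D_i$,
$R_I=\prod_{i\in I}R_i|_{D_I}$ and $\Res_I=\Res_{i_p}\circ\cdots\circ\Res_{i_1}$, where $\Res_i$ is
normalized by $\Res_i(\frac{dz}{z}\wedge\beta)=\beta|_{D_i}$ for a local equation $z$ of $D_i$. The
operator $\Res_I$ is alternating in $I$. An expression containing it twice therefore depends only on
the set $I$, and sums over $I$ are taken over sets.

\begin{thm}\label{thm:RF}
Suppose that every $R_i$ is invertible. For any $\omega_\pm\in\Homo^0(X;\Omega^n_\pm)$, one has
\begin{equation}\label{eqn:RF}
\langle\omega_-,\omega_+\rangle_{ch}
=(-2\pi\ii)^n\sum_{|I|=n}\ \sum_{z\in D_I}
\langle\Res_I\omega_-,\,R_I^{-1}\Res_I\omega_+\rangle_z .
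\end{equation}
\end{thm}

\noindent
With the convention $\langle\omega_+,\omega_-\rangle_{ch}=(-1)^n\langle\omega_-,\omega_+\rangle_{ch}$,
this is the residue formula of \cite[\S2.1]{MH}.

\subsection{Stationary phase formula}\label{sec:2.2}
Now let $E$ be the trivial line bundle and let $U=X\setminus D$ be affine. Take invertible regular
functions $f_1,\dots,f_m$ on $U$ and $\alpha\in\C^m$. Put $F=\sum_j\alpha_j\log f_j$ and
$l_i=\Res_i(dF)=\sum_j\alpha_j\,{\rm ord}_{D_i}f_j$. We assume
\begin{equation*}
\text{\underline{(generic):}}\qquad l_i\neq0\quad\text{for } i=1,\dots,N.
\end{equation*}
This implies the other hypothesis $(*)$ of \cite{MH}, namely that some $f_j$ has non-zero order
along each $D_i$. As a section of $\Omega^1_X(\log D)$, the form $dF$ has no zero on $D$. Its zero
set $\Crit(F)$ is thus a projective subvariety of the affine variety $U$, and so it is finite.

We call $\tau\in\C$ \emph{admissible} if $\tau l_i\notin\Z$ for all $i$. For such $\tau$, put
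$\nabla_\pm=d\pm\tau\,dF\wedge$. By Lemma \ref{lem:poles}, all the groups $\Homo^n_\pm(jD)$,
$j\in\Z$, are identified with one another, and hence with their limit, the algebraic de Rham
cohomology of $(U,\nabla_\pm)$. So \eqref{eqn:def} assigns a number
$\langle\omega_-,\omega_+\rangle_{ch}^\tau$ to any $\omega_\pm\in\Homo^0(U;\Omega^n_U)$. (The
pairing with this name in \cite[\S2.2]{MH} is the rational function of $\tau$ with these values.)

For $c\in\Crit(F)$, take coordinates $x$ near $c$ and put $dx=dx_1\wedge\cdots\wedge dx_n$. Write
$\omega_\pm=a_\pm\,dx$ and $g_i=\partial F/\partial x_i$. The Grothendieck residue pairing is
\begin{equation}\label{eqn:K0}
K^{(0)}(\omega_-,\omega_+):=\frac{1}{(2\pi\ii)^n}\sum_{c\in\Crit(F)}\int_{\Gamma_c(r)}\Theta_c,
\qquad \Theta_c:=\frac{a_-a_+\,dx}{g_1\cdots g_n}.
\end{equation}
Here $\Gamma_c(r)$ is the cycle $\{|g_1|=r_1,\dots,|g_n|=r_n\}$ near $c$, oriented by
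$d\arg g_1\wedge\cdots\wedge d\arg g_n>0$. The integral does not depend on the small radii $r_i>0$,
because $\Theta_c$ is closed and the cycles are homologous off $\{g_1\cdots g_n=0\}$
(\cite[Chapter 5]{GH}, \cite{Tsikh}). At a non-degenerate critical point, the contribution to
$K^{(0)}$ is the value of $a_-a_+/\det(\partial_i\partial_jF)$.

\begin{thm}\label{thm:SP}
Assume {\rm (generic)}. For any $\omega_\pm\in\Homo^0(U;\Omega^n_U)$, the number
$\langle\omega_-,\omega_+\rangle_{ch}^\tau$ is a rational function of $\tau$. For large $|\tau|$ it
has a convergent expansion
\begin{equation}\label{eqn:SP}
\frac{\langle\omega_-,\omega_+\rangle_{ch}^\tau}{(2\pi\ii)^n}
=\tau^{-n}\sum_{k\geq0}K^{(k)}(\omega_-,\omega_+)\,\tau^{-k},
\end{equation}
whose first coefficient is \eqref{eqn:K0}.
\end{thm}

As observed in \cite{M} and \cite{MH}, the two theorems have the following consequence.

\begin{cor}\label{cor:log}
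If no $l_i$ is an integer and the forms $\omega_\pm$ are logarithmic, then
$\langle\omega_-,\omega_+\rangle_{ch}=(2\pi\ii)^nK^{(0)}(\omega_-,\omega_+)$.
\end{cor}

\begin{proof}
By \eqref{eqn:RF},
$\langle\omega_-,\omega_+\rangle_{ch}^\tau=\tau^{-n}\langle\omega_-,\omega_+\rangle_{ch}$. Compare
this with \eqref{eqn:SP}.
\end{proof}

\subsection{The amplitude as an intersection number}
Let $q_1,\dots,q_e$ be Laurent polynomials in $x_1,\dots,x_n$ with positive coefficients, and let
$v_j>0$. Suppose that the polytope $P=\sum_jv_j\New(q_j)$ is $n$-dimensional and contains $u$ in its
interior. Put $U=\{x\in(\C^*)^n\mid q_1\cdots q_e\neq0\}$,
$F=\sum_iu_i\log x_i-\sum_jv_j\log q_j$ and
$\omega_0=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$. The leading term of the stringy
integral is
\begin{equation}
{\rm amplitude}:=\lim_{\ve\to+0}\ve^n\int_{\R^n_{>0}}e^{\ve F}\omega_0 .
\end{equation}
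We write $\Delta^\circ=\{\rho\mid\langle\rho,w\rangle\geq-1\text{ for all }w\in\Delta\}$ and
$\vol_\Z=n!\vol$.

Since $U$ is closed in the torus with coordinates $x_i,q_j$, one of these functions has a zero or a
pole along each boundary component of any compactification. For generic $(u,v)$, therefore, no $l_i$
is an integer. The intersection form is then the Poincar\'e pairing on $U$, so we are free to choose
$X$.

\begin{thm}\label{thm:amp}
For generic $(u,v)$, one has
\begin{equation}
{\rm amplitude}=\vol_\Z(P-u)^\circ
=\frac{\langle\omega_0,\omega_0\rangle_{ch}}{(-2\pi\ii)^n}
=(-1)^nK^{(0)}(\omega_0,\omega_0).
\end{equation}
\end{thm}

The formulas in terms of the volume and of the critical points are due to \cite{AHL} (see also
\cite{ST}). In \cite{MH}, the formula in terms of the intersection number is deduced from the one
for the critical points. Below we obtain it directly, using the usual decomposition of the integral
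along a fan. We do not revisit the further expression of the volume by triangulations in \cite{MH},
which is a purely combinatorial identity.

\begin{proof}
Let $\Sigma$ be a smooth projective fan refining the inner normal fan of $P$. The function
$\lambda(\rho)=\langle\rho,u\rangle-\min_{w\in P}\langle\rho,w\rangle$ is linear on each cone of
$\Sigma$ and positive for $\rho\neq0$. Let $\sigma$ be a maximal cone with primitive generators
$\rho_1,\dots,\rho_n$, and put $c_\sigma=\prod_i\lambda(\rho_i)^{-1}$. In the coordinates $y$
defined by $x^a=\prod_iy_i^{\langle\rho_i,a\rangle}$, we have
\begin{equation}\label{eqn:chart}
\omega_0=\pm\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_n}{y_n},\qquad
e^F=\prod_iy_i^{\lambda(\rho_i)}\prod_j\tilde q_j(y)^{-v_j},
\end{equation}
where each $\tilde q_j$ is a polynomial with non-negative coefficients and positive constant term.
We show that each of the first three quantities equals $\sum_\sigma c_\sigma$. The last equality is
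Corollary \ref{cor:log}.

The cubes $\{y\in(0,1]^n\}$, one for each $\sigma$, tile $\R^n_{>0}$. On a cube,
$\prod_j\tilde q_j^{-\ve v_j}\to1$ uniformly. So the integral converges, and the cube contributes
$c_\sigma$ to the amplitude. Next, $(P-u)^\circ=\{\lambda\leq1\}$ meets $\sigma$ in the simplex with
vertices $0$ and $\rho_i/\lambda(\rho_i)$, whose normalized volume is $c_\sigma$.

Finally, by \eqref{eqn:chart}, the closure $W$ of $\{q_1\cdots q_e=0\}$ in the toric variety
$X_\Sigma$ contains no torus-fixed point. By Hironaka's theorem, we may choose $X$ with a morphism
$\pi:X\to X_\Sigma$ which is an isomorphism over $X_\Sigma\setminus W$. The fixed point of $\sigma$
contributes $c_\sigma$ to the sum in \eqref{eqn:RF}. Consider any other point $z$ at which $n$
components of $D$ meet. The residue of $\omega_0$ at $z$ is the determinant of the orders of
$x_1,\dots,x_n$ along these components. Since $\pi(z)$ is not a fixed point, some monomial $x^a$
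with $a\neq0$ is a unit at $z$. So this determinant vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:RF}}\label{sec:RF}
We first record Cauchy's formula with our orientation. The integrals below converge absolutely,
because $|z_1\cdots z_s|^{-1}$ is locally integrable.

\begin{lem}\label{lem:Cauchy}
Let $Y$ be a compact complex manifold of dimension $r\geq1$, and let $\sum_jY_j$ be a simple normal
crossing divisor on $Y$. Let $\omega$ be a logarithmic $r$-form with values in a holomorphic vector
bundle, and let $\beta$ be a smooth $(0,r-1)$-form with values in the dual bundle. Then
\begin{equation}
\int_Y\omega\wedge\dbar\beta=2\pi\ii\sum_j\int_{Y_j}\Res_j\omega\wedge\beta .
\end{equation}
\end{lem}

\begin{proof}
By a partition of unity and a renumbering of coordinates, we may assume that the bundle is the
trivial line bundle and that $\beta=h\,d\bar z_2\wedge\cdots\wedge d\bar z_r$ has compact support in
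a chart. Then $\beta$ pulls back to zero on $\{z_j=0\}$ for $j\geq2$. Write
$\omega=g\,\frac{dz_1}{z_1}\wedge\delta_2\wedge\cdots\wedge\delta_r$. Here $g$ is holomorphic, and
it vanishes on $\{z_1=0\}$ if this hyperplane is not one of the $Y_j$. The claim now follows from
\eqref{eqn:orient}, Fubini's theorem and the one-variable formula
\begin{equation*}
-2\ii\int_\C\frac{1}{z_1}\frac{\partial(gh)}{\partial\bar z_1}\,d\mu=2\pi\ii\,(gh)|_{z_1=0}.
\qedhere
\end{equation*}
\end{proof}

Fix $\omega_-\in\Homo^0(X;\Omega^n_-)$ and let $|I|=p$. Then $\Res_I\omega_-$ is a logarithmic form
of top degree on $D_I$. For $\psi\in\A^{p,q}_+$, the residue $\Res_I\psi$ is a smooth $E$-valued
$(0,q)$-form on $D_I$. For a tuple $J=(j_0,\dots,j_p)$, we have
\begin{equation}\label{eqn:two}
\Res_I\dbar\psi=(-1)^p\,\dbar\Res_I\psi,\qquad
\Res_J\nabla\psi=\sum_{a=0}^p(-1)^aR_{j_a}\bigl(\Res_{J\setminus j_a}\psi\bigr)\big|_{D_J}.
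\end{equation}
The first identity is clear. The second follows from \eqref{eqn:local}, since
$z_j\,\partial h/\partial z_j$ vanishes on $\{z_j=0\}$ for any smooth function $h$.

For $\eta\in\A^n_+$ with components $\eta^{p,n-p}$, we define
\begin{equation}
T_p(\eta):=\sum_{|I|=p}\int_{D_I}\Res_I\omega_-\wedge R_I^{-1}\Res_I\eta^{p,n-p},
\qquad T:=\sum_{p=0}^n(-2\pi\ii)^p\,T_p .
\end{equation}
In particular, $T_0(\eta)=\int_X\omega_-\wedge\eta$.

\begin{prop}\label{prop:closed}
For any $\psi\in\A^{n-1}_+$, one has $T\bigl((\nabla+\dbar)\psi\bigr)=0$.
\end{prop}

\begin{proof}
We may assume that $\psi$ has type $(p,n-1-p)$. We apply Lemma \ref{lem:Cauchy} on each $D_I$ with
$|I|=p$ to the form $\beta=R_I^{-1}\Res_I\psi$. The sign $(-1)^p$ in \eqref{eqn:two} cancels the one
in $\Res_j\Res_I=(-1)^p\Res_{(j,I)}$, and we obtain
\begin{align*}
T_p(\dbar\psi)
&=2\pi\ii\sum_{|I|=p}\ \sum_{j\notin I}\int_{D_I\cap D_j}
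\Res_{(j,I)}\omega_-\wedge R_I^{-1}\Res_I\psi\\
&=2\pi\ii\sum_{|J|=p+1}\int_{D_J}\Res_J\omega_-\wedge
R_J^{-1}\sum_{a=0}^p(-1)^aR_{j_a}\Res_{J\setminus j_a}\psi .
\end{align*}
In the second line, we collected the pairs $(j,I)=(j_a,J\setminus j_a)$. For these,
$\Res_{(j,I)}=(-1)^a\Res_J$ and $R_I^{-1}=R_J^{-1}R_{j_a}$ on $D_J$. By \eqref{eqn:two}, the second
line is $2\pi\ii\,T_{p+1}(\nabla\psi)$. Therefore
\begin{equation*}
T\bigl((\nabla+\dbar)\psi\bigr)
=(-2\pi\ii)^p\bigl(T_p(\dbar\psi)-2\pi\ii\,T_{p+1}(\nabla\psi)\bigr)=0.\qedhere
\end{equation*}
\end{proof}

We now prove the theorem. Let $\phi_+\in\A^n_+(-D)$ be cohomologous to $\omega_+$. The coefficients
of $\phi_+$ vanish on $D$, so $T_p(\phi_+)=0$ for $p>0$. The form $\omega_+$ has type $(n,0)$, so
$T_p(\omega_+)=0$ for $p<n$. Proposition \ref{prop:closed} gives
\begin{equation*}
\langle\omega_-,\omega_+\rangle_{ch}=T_0(\phi_+)=T(\phi_+)=T(\omega_+)
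=(-2\pi\ii)^n\,T_n(\omega_+),
\end{equation*}
which is \eqref{eqn:RF}.\qed

\section{Proof of Theorem \ref{thm:SP}}\label{sec:SP}
The bundles $E_\pm$ are now trivial, so we drop the subscript from $\A_\pm$. Choose $b\geq0$ such
that $\omega_\pm\in\Homo^0(X;\Omega^n_X(\log D)(bD))$. Put
\begin{equation*}
M^\bullet:=\A^\bullet(bD),\qquad L^\bullet:=\A^\bullet(-(b+1)D),\qquad
Q_t:=t\,\partial+dF\wedge{}+\dbar .
\end{equation*}
The product of an element of $M^\bullet$ and an element of $L^\bullet$ is a smooth form on $X$. If
$\tau$ is admissible and $\phi\in L^n$ is cohomologous to $\omega_+$ for $\nabla_++\dbar$, then
\begin{equation}\label{eqn:pair}
\langle\omega_-,\omega_+\rangle_{ch}^\tau=\int_X\omega_-\wedge\phi .
\end{equation}
Indeed, by Stokes' theorem the integral does not change when we replace $\omega_-$ by a cohomologous
cocycle in $\A^n\subset M^n$, and it then becomes \eqref{eqn:def}.

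Let $S$ be the ring obtained from $\C[t]$ by inverting $l_i-jt$ for all $i$ and all integers $j$
with $|j|\leq b$. Its elements can be evaluated at $t=1/\tau$ for admissible $\tau$. By (generic),
they can also be evaluated at $t=0$. By Lemma \ref{lem:poles}, the inclusion
$L^\bullet\otimes S\subset M^\bullet\otimes S$ is a quasi-isomorphism for $Q_t$. Since
$Q_t\omega_+=0$, we can write
\begin{equation}\label{eqn:family}
\omega_+=\phi(t)+Q_t\psi(t),\qquad \phi(t)\in L^n\otimes S,\quad\psi(t)\in M^{n-1}\otimes S .
\end{equation}
We put $\kappa(t):=\int_X\omega_-\wedge\phi(t)\in S$. Only the component $\phi(t)^{0,n}$ contributes
to this integral.

\begin{prop}\label{prop:scale}
For admissible $\tau$, one has $\langle\omega_-,\omega_+\rangle_{ch}^\tau=\tau^{-n}\kappa(1/\tau)$.
\end{prop}

\begin{proof}
Let $\Lambda$ multiply forms of type $(p,q)$ by $\tau^{p-n}$. Then $\Lambda\omega_+=\omega_+$ and
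$\Lambda Q_{1/\tau}=(\nabla_++\dbar)\Lambda$. Applying $\Lambda$ to \eqref{eqn:family} at
$t=1/\tau$, we see that \eqref{eqn:pair} holds with $\phi=\Lambda\phi(1/\tau)$. The
$(0,n)$-component of this form is $\tau^{-n}\phi(1/\tau)^{0,n}$.
\end{proof}

Since $\kappa$ is rational and regular at $t=0$, its Taylor series gives an expansion of the form
\eqref{eqn:SP}. It remains to show that $\kappa(0)=(2\pi\ii)^nK^{(0)}(\omega_-,\omega_+)$. For this
we may use any $Q_0$-cocycle that agrees with $\omega_+$ near the critical points.

\begin{lem}\label{lem:exact}
If $\phi'\in L^n$ satisfies $Q_0\phi'=0$ and $\phi'=\omega_+$ near $\Crit(F)$, then
$\kappa(0)=\int_X\omega_-\wedge\phi'$.
\end{lem}

\begin{proof}
On $X\setminus\Crit(F)$, choose a smooth section $\xi$ of the dual bundle of $\Omega^1_X(\log D)$
with $dF(\xi)=1$, and let $\iota$ be the contraction with $\xi$. The operator
\begin{equation*}
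H:=Q_0\iota+\iota Q_0=1+(\dbar\iota+\iota\dbar)
\end{equation*}
commutes with $Q_0$. It is invertible, because the last term has bidegree $(-1,1)$ and is therefore
nilpotent. The cocycle $\eta=\omega_+-\phi'$ thus equals $Q_0(\iota H^{-1}\eta)$. As $\eta$ vanishes
near $\Crit(F)$, the form $\iota H^{-1}\eta$ extends by zero to an element of $M^{n-1}$.

By \eqref{eqn:family} at $t=0$, the cocycle $\phi(0)-\phi'\in L^n$ is therefore $Q_0$-exact in
$M^\bullet$. Lemma \ref{lem:poles}, with $S=\C$ and $t=0$, shows that $\phi(0)-\phi'=Q_0\gamma$ for
some $\gamma\in L^{n-1}$. Then
$\omega_-\wedge Q_0\gamma=(-1)^n\,d(\omega_-\wedge\gamma^{0,n-1})$, and its integral is zero.
\end{proof}

We now write down such a cocycle. Around the points $c\in\Crit(F)$, choose small coordinate balls
$U_c$ with disjoint closures in $U$. Take a small $\ve>0$ such that $\max_i|g_i|>\ve$ on each
$\partial U_c$. Let $\chi$ be a smooth function on $\R$ which is $1$ on $(-\infty,\ve/2]$ and $0$ on
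$[\ve,\infty)$. On $U_c$, put
\begin{equation}
\chi_i:=\chi(|g_i|),\qquad w_i:=\chi_i\,dx_i+\frac{\dbar\chi_i}{g_i},\qquad
\phi_c:=a_+\,w_1\wedge\cdots\wedge w_n .
\end{equation}
The form $w_i$ is smooth, because $\chi_i=1$ near $\{g_i=0\}$. It satisfies
\begin{equation*}
\dbar w_i+g_i\,dx_i\wedge w_i=\dbar\chi_i\wedge dx_i+dx_i\wedge\dbar\chi_i=0 .
\end{equation*}
Since $dF=\sum_ig_i\,dx_i$, the Leibniz rule gives $Q_0\phi_c=0$. Moreover, $\phi_c$ has compact
support in $U_c$ and equals $\omega_+$ near $c$. Lemma \ref{lem:exact} applies to
$\phi'=\sum_c\phi_c$ and yields
\begin{equation}
\kappa(0)=\sum_c\int_{U_c}\Theta_c\wedge d\chi_1\wedge\cdots\wedge d\chi_n .
\end{equation}
Here we could replace $\dbar\chi_i$ by $d\chi_i$ because $\Theta_c$ has type $(n,0)$.

Outside a hypersurface, $(g_1,\dots,g_n)$ is a system of local coordinates on $U_c$. There our
orientation is
$d|g_1|\wedge\cdots\wedge d|g_n|\wedge d\arg g_1\wedge\cdots\wedge d\arg g_n>0$. We move $\Theta_c$
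to the right, which produces a sign $(-1)^n$, and integrate along the fibres $\Gamma_c(r)$ of the
map $(|g_1|,\dots,|g_n|)$. This gives
\begin{equation*}
\int_{U_c}\Theta_c\wedge d\chi_1\wedge\cdots\wedge d\chi_n
=(-1)^n\int_{(0,\ve)^n}\Bigl(\int_{\Gamma_c(r)}\Theta_c\Bigr)\prod_{i=1}^n\chi'(r_i)\,dr_i .
\end{equation*}
The inner integral does not depend on $r$, and $\int_0^\ve\chi'=-1$. So the right-hand side is
$\int_{\Gamma_c(r)}\Theta_c$. Summing over $c$, we obtain
$\kappa(0)=(2\pi\ii)^nK^{(0)}(\omega_-,\omega_+)$.\qed

\end{document}
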